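\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}

\title{Regularity of the weak monotone rearrangement in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Projecting a probability measure $\mu$, in $p$-Wasserstein distance, onto the measures dominated by $\nu$ in convex order produces a transport map. On the line this is the weak monotone rearrangement.

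We develop a regularity theory for this map in every dimension and for every $1<p<\infty$. The map is always Lipschitz. If $\nu$ has a bounded density with mild decay, it is locally bi-Lipschitz wherever the density of $\mu$ is bounded from below. In contrast to classical optimal transport, this requires no continuity of the densities, no convexity of the supports and no curvature condition on the cost. We also characterize the map through irreducible components, and prove that for smooth densities it is smooth near every point where the displacement is nondegenerate.
\end{abstract}

\maketitle

\section{Introduction}

Barycentric transport costs belong to the theory of weak transport of Gozlan, Roberto, Samson and Tetali \cite{GRST}. They describe concentration of convex functions, and Alfonsi, Corbetta and Jourdain \cite{ACJ} use them to restore convex order in the numerics of martingale transport. On the line, Backhoff-Veraguas, Beiglb\"ock and Pammer \cite{BBP} describe the optimizer completely: a monotone map contracts some of the mass and translates the rest, which is then spread out by a martingale.

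In higher dimensions and for the quadratic cost, the optimal map is known to be the $1$-Lipschitz gradient of a convex function \cite{GJ,BBP2}. This limits how much the map can stretch, but not how much it can compress. The purpose of this article is to bound the compression, and to derive from this bound a counterpart of the regularity theory of classical optimal transport.

\subsection{Framework and main result}
Fix $1<p<\infty$, put $\theta(v):=|v|^p/p$, and let $\mu,\nu\in\mathcal P_p(\R^d)$. Denote by $W_\theta$ the optimal transport cost associated with $\theta(x-y)$, and by $\le_c$ the convex order. We study
\begin{equation}\label{eq:V}
V_\theta(\mu,\nu):=\inf_{\eta\le_c\nu}W_\theta(\mu,\eta)
=\inf_{X\sim\mu,\ Y\sim\nu}\E\,\theta\big(X-\E[Y|X]\big).
\end{equation}
By \cite[Theorem 2.1]{ACJ} the two infima agree and are attained. Moreover, there is a $\mu$-a.s.\ unique map $T$ such that a coupling $(X,Y)$ is optimal iff $\E[Y|X]=T(X)$, and $T(\mu)$ is the only optimal $\eta$. Extending the terminology of \cite{BBP}, we call $T$ the \emph{weak monotone rearrangement} of $\mu$ and $\nu$.

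Write $\mathcal L$ or $|\cdot|$ for Lebesgue measure. Our assumption on the target is that
\begin{equation}\label{eq:decay}
\nu\le \Lambda\,(1+|y|)^{-s}\,\mathcal L\qquad\text{for some }\Lambda<\infty,\ s>d.
\end{equation}
This covers bounded densities with compact support, as well as all log-concave densities.

\begin{theorem}\label{thm:main}
There is a constant $L=L(p)$ such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item The map $T$ has an $L$-Lipschitz version on $\R^d$.
\item Assume \eqref{eq:decay}, and let $U$ be an open set on which $\mu$ locally dominates a positive multiple of $\mathcal L$. Then $T(U)$ is open, and $T\colon U\to T(U)$ is a homeomorphism with locally Lipschitz inverse.
\item If $\nu\le\Lambda\mathcal L$, $\operatorname{diam}\supp\nu\le D$, and $\mu\ge\lambda\mathcal L$ on $B_\rho(x)$ with $\lambda>0$, then for $|x'-x|\le\rho/L$
\[
|x'-x|\le\Big(1+4\cdot7^d\,L\,\frac\Lambda\lambda\,\max\{1,D/\rho\}^d\Big)\,|T(x')-T(x)|.
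\]
\end{enumerate}
\end{theorem}

For classical transport with $d\ge2$, such a result fails for three separate reasons. Densities bounded above and below do not make the Brenier map locally Lipschitz \cite{Wang}. A non-convex target can make it discontinuous \cite{Caf92}. Finally, for $p\ne2$ the cost violates the condition of Ma, Trudinger and Wang \cite{MTW} even in its weak form, so that discontinuities occur for smooth positive densities \cite{Loeper}. In this generality the classical problem has only partial regularity \cite{DPF}. By Theorem \ref{thm:main}, none of the three obstructions is present in \eqref{eq:V}.

The conclusion is optimal in several respects, see Section \ref{sec:examples}. The map need not be $C^1$ even for analytic densities, its inverse need not be Lipschitz up to the boundary even for uniform measures on convex bodies, and \eqref{eq:decay} cannot be replaced by boundedness of the density.

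\subsection{Connection with irreducible components}
For a proper lower semicontinuous convex function $f$ on $\R^d$ set
\[
T_f(x):=\argmin_{y\in\R^d}\ \big\{f(y)+\theta(x-y)\big\}.
\]
\begin{definition}
A map is \emph{admissible} if it is of the form $T_f$ and $T_f(\mu)\le_c\nu$.
\end{definition}
For $d=1$ the maps $T_f$ are the increasing $1$-Lipschitz maps, so this agrees with the notion in \cite{BBP}. For $p=2$ they are the $1$-Lipschitz gradients of convex functions.

Let $\eta\le_c\nu$. De March and Touzi \cite[Theorem 2.1]{DMT} construct a martingale coupling $\hat\pi$ of $\eta$ and $\nu$ with the following property: for any other such coupling $\pi$ and $\eta$-a.e.\ $z$, the closed convex hull of $\supp\hat\pi_z$ contains $\supp\pi_z$. The relative interior $I(z)$ of this hull is the \emph{irreducible component} of $z$ with respect to $(\eta,\nu)$. The condition `slope one on irreducible intervals' of \cite{BBP} takes the following form in $\R^d$.

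\begin{theorem}\label{thm:geometry}
The weak monotone rearrangement is the $\mu$-a.s.\ unique admissible map $T$ such that, for $\mu$-a.e.\ $x$,
\begin{equation}\label{eq:slope}
T\big(z+x-T(x)\big)=z\qquad\text{for all }z\in I(T(x)),
\end{equation}
where the components are taken with respect to $(T(\mu),\nu)$. If $\mu$ and $\nu$ are absolutely continuous, then so is $T(\mu)$.
\end{theorem}

Thus $T$ is a translation in all directions in which the martingale can move, and $\Id-\nabla T$ vanishes on these directions. The next result is a strong converse. If $\Id-\nabla T$ is invertible at a single point, then the martingale is trivial on a whole neighbourhood, and $T$ solves the Monge--Amp\`ere equation there in the classical sense.

\begin{theorem}\label{thm:smooth}
Assume \eqref{eq:decay}. Suppose that $\mu$ has a positive H\"older continuous density $m$ near $x_0$, and that $\nu$ has a H\"older continuous density $n$ near $T(x_0)$. Suppose further that $T$ is differentiable at $x_0$, that $\Id-\nabla T(x_0)$ is invertible and, if $p\ne2$, that $T(x_0)\ne x_0$. Then there are $\beta>0$ and an open neighbourhood $V$ of $x_0$ such that:
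\begin{enumerate}[label=(\roman*)]
\item $T$ is a $C^{1,\beta}$ diffeomorphism on $V$, and $\Id-\nabla T$ is invertible on $V$;
\item every optimal coupling satisfies $Y=T(X)$ on $\{X\in V\}$, and $n(T)\det\nabla T=m$ on $V$;
\item if $m$ and $n$ are $C^\infty$, then $T$ is $C^\infty$ on $V$.
\end{enumerate}
\end{theorem}

\subsection{The reverse problem}
The value \eqref{eq:V} can also be obtained by projecting $\nu$ onto the measures which dominate $\mu$, that is,
\begin{equation}\label{eq:reverse}
V_\theta(\mu,\nu)=\inf_{\mu\le_c\nu^*}W_\theta(\nu^*,\nu).
\end{equation}
This identity, and uniqueness of $\nu^*$ for absolutely continuous $\nu$, are due to \cite{ACJ}. For $p=2$, Kim and Ruan \cite{KR} show that the optimal maps of the two problems are inverse to each other. Our regularity result carries over.

\begin{corollary}\label{cor:reverse}
In the setting of Theorem \ref{thm:main}(ii), the optimizer of \eqref{eq:reverse} is $\nu^*=S(\nu)$ for an optimal map $S$ which coincides with $T^{-1}$ on $T(U)$. In particular, $S$ is locally bi-Lipschitz on $T(U)$.
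\end{corollary}

\subsection{Earlier work and method}
The description of optimizers of \eqref{eq:V} through a convex potential $f$ is known, see \cite{GRST,GJ,BBP2,BPRS}, and the first assertion of Theorem \ref{thm:geometry} is a short consequence of it. The dependence of the projections on the data is studied in \cite{AJ,KKN}. To our knowledge, no lower bound on $|T(x')-T(x)|$ in terms of density bounds was available for $d\ge2$, even for $p=2$.

The closest regularity result is the interior $C^{1,1}$ estimate of Caffarelli and Lions for minimizers of uniformly convex integral functionals among convex functions; see McCann, Rankin and Zhang \cite{MRZ} for an account and an extension. From it we borrow the idea of cutting the graph of $f$ by a hyperplane so as to obtain a thin section. Its energy estimate is replaced here by a counting argument. If $T$ compresses strongly, then it sends many disjoint translates of a thin section into a slightly larger section, whereas the martingale prevents that section from receiving much more mass than $\nu$ gives it.

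The proof of Theorem \ref{thm:smooth} follows Caffarelli's perturbation scheme \cite{Caf89}. The difficulty is that the right-hand side of the equation is the unknown density of $T(\mu)$. We control it through a convexity property of the inverse Hessian, of the kind used by Alvarez, Lasry and Lions \cite{ALL}.

\section{Optimality and the geometric characterization}

In this section we prove Theorem \ref{thm:main}(i) and Theorem \ref{thm:geometry}. Stars denote convex conjugates. Thus $\theta^*=|\cdot|^{p'}/p'$ with $1/p+1/p'=1$, and $\nabla\theta^*$ is the inverse of $\nabla\theta$. Given slopes $\xi_0,\xi_1\in\R^d$, we use throughout the notation
\begin{equation}\label{eq:notation}
q:=\xi_1-\xi_0,\qquad \xi_t:=\xi_0+tq,\qquad v_t:=\nabla\theta^*(\xi_t),\qquad t\in[0,1].
\end{equation}
By convexity of $\theta^*$, the continuous function $t\mapsto\ip q{v_t}$ is nondecreasing.

\begin{lemma}\label{lem:angle}
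There is $\sigma=\sigma(p)\in(0,1]$ such that $\ip q{v_{2/3}-v_{1/3}}\ge\sigma|q||v_1-v_0|$ for all $\xi_0,\xi_1$.
\end{lemma}

\begin{proof}
Put $e:=p'-2>-1$. The eigenvalues of $\nabla^2\theta^*(\xi)$ are comparable to $|\xi|^e$. Hence, with constants depending only on $p$,
\[
|v_1-v_0|\le C|q|\int_0^1|\xi_t|^e\,dt,\qquad
\ip q{v_{2/3}-v_{1/3}}\ge c|q|^2\int_{1/3}^{2/3}|\xi_t|^e\,dt .
\]
By scaling and symmetry we may assume $|\xi_1|\le|\xi_0|=1$. Then $|q|\le2$ and $\big|1-t|q|\big|\le|\xi_t|\le1$. Since $e>-1$, both integrals lie between two positive constants.
\end{proof}

From now on, convex functions are proper and lower semicontinuous. A \emph{face} of $f$ is a nonempty set of the form $\partial f^*(\xi)=\{y:\xi\in\partial f(y)\}$. It is closed and convex, and $f-\ip\xi\cdot$ is constant on it.

\begin{lemma}\label{lem:prox}
Let $f$ be convex and $T=T_f$.
\begin{enumerate}[label=(\alph*)]
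\item $T(x)=y$ iff $\nabla\theta(x-y)\in\partial f(y)$.
\item If $\ell$ is affine with slope $\xi$, then $(f-\ell)\big(T(y+\nabla\theta^*(\xi))\big)\le(f-\ell)(y)$ for all $y$.
\item Let $\xi_i=\nabla\theta(x_i-T(x_i))$ for $i=0,1$. Then $|v_t-v_0|\le|x_1-x_0|/\sigma$ for $t\in[0,1]$. In particular, $T$ is Lipschitz with constant $L:=2/\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the first order condition for the minimum defining $T$.

For (b), let $v=\nabla\theta^*(\xi)$ and $z=T(y+v)$. Minimality of $z$ and convexity of $\theta$ give
\[
f(y)+\theta(v)\ge f(z)+\theta(v+y-z)\ge f(z)+\theta(v)+\ip\xi{y-z}.
\]

For (c) we may assume $q\ne0$ and $t>0$. Note that $v_i=x_i-T(x_i)$ for $i=0,1$, and that $\ip q{T(x_1)-T(x_0)}\ge0$ by (a) and monotonicity of $\partial f$. Lemma \ref{lem:angle}, applied to $\xi_0$ and $\xi_t$, yields
\[
\sigma|q||v_t-v_0|\le\ip q{v_t-v_0}\le\ip q{v_1-v_0}\le\ip q{x_1-x_0}\le |q||x_1-x_0|.\qedhere
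\]
\end{proof}

We include the proof of the optimality criterion in the form needed below.

\begin{lemma}\label{lem:opt}
Let $(X,Y)$ be a coupling of $\mu$ and $\nu$, and put $P:=\nabla\theta(X-\E[Y|X])$. Then $(X,Y)$ is optimal iff there is a convex $f$ with
\begin{equation}\label{eq:face}
P\in\partial f(Y)\quad\text{a.s.}
\end{equation}
In this case \eqref{eq:face} holds with the same $f$ for every optimal coupling, and
\begin{equation}\label{eq:affine}
\E[Y|X]=T_f(X),\qquad \E[f(Y)|X]=f(T_f(X)).
\end{equation}
\end{lemma}

\begin{proof}
Note that $P\in L^{p'}$. The functional in \eqref{eq:V} is convex in the law of $(X,Y)$. Differentiating along segments shows that optimality is equivalent to
\begin{equation}\label{eq:corr}
\E\ip P{Y'}\le\E\ip PY\qquad\text{for all couplings $(X,Y')$ of $\mu$ and $\nu$.}
\end{equation}
By gluing, \eqref{eq:corr} says that $(P,Y)$ maximizes the correlation among all couplings of its marginals. Its support is then cyclically monotone, and Rockafellar's theorem gives \eqref{eq:face}; see \cite[Theorem 5.10]{Villani} and \cite[Theorem 24.8]{Rock}.

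Conversely, \eqref{eq:face} means that $f(Y)+f^*(P)=\ip PY$. Both $f$ and $f^*$ have affine minorants, so $f(Y)$ and $f^*(P)$ are integrable. Therefore
\[
\E\ip P{Y'}\le\E[f(Y')+f^*(P)]=\E\ip PY,
\]
which is \eqref{eq:corr}. If $(X,Y')$ is optimal too, then $\E[Y'|X]=\E[Y|X]$. So equality holds above, which forces $P\in\partial f(Y')$.

Finally, given $X$, the variable $Y$ lies in the face $\partial f^*(P)$, and hence so does $\E[Y|X]$. Since $f$ is affine on this face, Lemma \ref{lem:prox}(a) gives \eqref{eq:affine}.
\end{proof}

For the rest of the article we fix an optimal coupling $(X,Y)$ and a function $f$ as in Lemma \ref{lem:opt}, and we work with the version $T=T_f$. Theorem \ref{thm:main}(i) follows from Lemma \ref{lem:prox}(c).

\begin{proof}[Proof of Theorem \ref{thm:geometry}]
Let $T_g$ be any admissible map, let $\hat\pi$ be the coupling of De March and Touzi for $(T_g(\mu),\nu)$, and draw $Y'$ from $\hat\pi_{T_g(X)}$. Then $\E[Y'|X]=T_g(X)$. By Lemma \ref{lem:prox}(a), condition \eqref{eq:slope} for $T_g$ says that
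\[
I(T_g(x))\subseteq\partial g^*\big(\nabla\theta(x-T_g(x))\big)\qquad\text{for $\mu$-a.e.\ }x.
\]
Since faces are closed and convex, this is equivalent to $\nabla\theta(X-T_g(X))\in\partial g(Y')$ a.s. By Lemma \ref{lem:opt}, the latter implies that $(X,Y')$ is optimal, so that $T_g=T$ $\mu$-a.s. For $g=f$ the coupling $(X,Y')$ is optimal, so the same lemma shows that $T$ satisfies \eqref{eq:slope}.

Now let $\mu$ and $\nu$ be absolutely continuous. By Alexandrov's theorem, $f$ has a second order expansion at $\nu$-a.e.\ point. The barycenter of a measure concentrated on a set lies in the convex hull of that set. Thus, for $\mu$-a.e.\ $x$, the point $z=T(x)$ is a finite convex combination $\sum_ic_iy_i$ of points of second order differentiability, all lying in the face with slope $\xi=\nabla\theta(x-z)$. For small $h$ we get
\[
0\le f(z+h)-f(z)-\ip\xi h\le\sum_ic_i\big(f(y_i+h)-f(y_i)-\ip\xi h\big)\le C|h|^2 .
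\]
By convexity, $|\xi'-\xi|\le4C|h|$ for small $h$ and $\xi'\in\partial f(z+h)$. If $T(x)\ne x$, then $\nabla\theta^*$ is Lipschitz near $\xi$. By Lemma \ref{lem:prox}(a), $x$ then belongs to one of the sets
\[
A_k:=\big\{x:\ |x'-x|\le k|T(x')-T(x)|\text{ whenever }|T(x')-T(x)|<1/k\big\},\qquad k\in\mathbb N.
\]
The restriction of $T$ to $A_k$ has a locally Lipschitz inverse, so $A_k\cap T^{-1}(N)$ is Lebesgue null whenever $N$ is. The same is trivially true of $\{T=\id\}\cap T^{-1}(N)$. Hence $\mu(T^{-1}(N))=0$.
\end{proof}

\section{Density bounds imply a Lipschitz inverse}

The aim of this section is the following estimate, from which the rest of Theorem \ref{thm:main} follows quickly.

\begin{proposition}\label{prop:key}
Let $\nu$ be absolutely continuous, let $\mu\ge\lambda\mathcal L$ on $B_\rho(x_0)$ with $\lambda>0$, and put $y_0=T(x_0)$. Suppose that
\begin{equation}\label{eq:M}
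\nu(K)\le M\,|K\cap B_\rho(y_0)|\qquad\text{for every convex set }K\ni y_0 .
\end{equation}
Then, whenever $|x_1-x_0|\le\rho/L$,
\[
|x_1-x_0|\le\big(1+4\cdot7^dL\,M/\lambda\big)\,|T(x_1)-T(x_0)|.
\]
\end{proposition}

\begin{proof}
Put $y_1=T(x_1)$ and $\xi_i=\nabla\theta(x_i-y_i)\in\partial f(y_i)$, and use the notation \eqref{eq:notation}. If $q=0$, then $x_1-x_0=y_1-y_0$ and there is nothing to prove. So let $q\ne0$.

\emph{Step 1: a thin section.} Let $\ell_i:=f(y_i)+\ip{\xi_i}{\cdot-y_i}$ be the two supporting functions, and put
\[
\Phi:=(f-\ell_0)+(f-\ell_1).
\]
This is a convex function, and both summands are nonnegative. Consequently
\begin{equation}\label{eq:Phi}
|\ell_1-\ell_0|\le\Phi,\qquad \Phi(y_0)\le\Phi(y_0)+\Phi(y_1)=\ip q{y_1-y_0}.
\end{equation}
Fix $h>\ip q{y_1-y_0}$ and define
\[
K:=\{\Phi<8h\},\qquad A:=y_0+\tfrac17\big((K\cap B_\rho(y_0))-y_0\big).
\]
By convexity, $\Phi\le\frac67h+\frac87h=2h$ on $A$. The domain of $f$ carries $\nu$ and hence contains a nondegenerate simplex. Shrinking this simplex towards $y_0$ shows that $|K\cap B_\rho(y_0)|>0$. By \eqref{eq:M},
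\begin{equation}\label{eq:A}
|A|>0,\qquad \nu(K)\le7^dM|A|.
\end{equation}

\emph{Step 2: the section receives little mass.} As $\Phi$ differs from $2f$ by an affine function, \eqref{eq:affine} gives $\E[\Phi(Y)|X]=\Phi(T(X))$. By Markov's inequality, on the event $\{\Phi(T(X))\le4h\}$ the conditional probability of $\{Y\in K\}$ is at least $1/2$. Thus
\begin{equation}\label{eq:upper}
\mu\big(\{\Phi\circ T\le4h\}\big)\le2\nu(K).
\end{equation}

\emph{Step 3: many translates of $A$ are sent into the section.} For $t\in[\frac13,\frac23]$ the affine function $\ell_t:=(1-t)\ell_0+t\ell_1$ has slope $\xi_t$, and $\frac13\Phi\le f-\ell_t\le\frac23\Phi$. By Lemma \ref{lem:prox}(b), for $y\in A$,
\[
\Phi(T(y+v_t))\le3(f-\ell_t)(T(y+v_t))\le3(f-\ell_t)(y)\le2\Phi(y)\le4h .
\]
By Lemma \ref{lem:prox}(c) we also have $|y+v_t-x_0|\le|y-y_0|+|v_t-v_0|\le\rho/7+\rho/2$. Therefore
\begin{equation}\label{eq:incl}
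A+v_t\subseteq\{\Phi\circ T\le4h\}\cap B_\rho(x_0),\qquad t\in[\tfrac13,\tfrac23].
\end{equation}

\emph{Step 4: counting.} The affine function $\ell_1-\ell_0$ has slope $q$. By \eqref{eq:Phi}, the set $A+v_t$ is contained in the slab
\[
\big\{\,|\ell_1-\ell_0-\ip q{v_t}|\le2h\,\big\}.
\]
As $t$ runs through $[\frac13,\frac23]$, the number $\ip q{v_t}$ covers an interval of length $\Delta:=\ip q{v_{2/3}-v_{1/3}}$. We can thus select at least $\Delta/(4h)$ values of $t$ for which the slabs have disjoint interiors. Combining \eqref{eq:incl}, \eqref{eq:upper} and \eqref{eq:A}, we obtain
\[
\frac{\Delta}{4h}\,\lambda|A|\le2\cdot7^dM|A| .
\]
Cancel $|A|$ and let $h\downarrow\ip q{y_1-y_0}$. With Lemma \ref{lem:angle} this gives
\[
\sigma|q||v_1-v_0|\le\Delta\le8\cdot7^d\,\frac M\lambda\,|q||y_1-y_0| .
\]
The claim follows, because $x_1-x_0=(y_1-y_0)+(v_1-v_0)$ and $L=2/\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii) and (iii)]
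If $K$ is convex and contains $y$, then contracting towards $y$ gives
\begin{equation}\label{eq:doubling}
|K\cap B_R(y)|\le\max\{1,R/\rho\}^d\,|K\cap B_\rho(y)| .
\end{equation}
In (iii) the point $x$ lies in $\supp\mu$. By continuity of $T$, its image lies in the convex hull of $\supp\nu$. Hence $\nu$ is concentrated on $\bar B_D(T(x))$, and \eqref{eq:M} holds with $M=\Lambda\max\{1,D/\rho\}^d$. This proves (iii).

Under \eqref{eq:decay} we have
\[
\nu(K)\le\Lambda\sum_{j\ge0}2^{-js}\,|K\cap B_{2^{j+1}+|y_0|}(y_0)| .
\]
Since $s>d$, inequality \eqref{eq:doubling} yields \eqref{eq:M} with a constant that is locally bounded in $y_0$. By Proposition \ref{prop:key}, $T$ is bi-Lipschitz on a neighbourhood of each $x\in U$.

By Lemma \ref{lem:prox}(a), the fibre of $T$ over $y=T(x)$ equals $y+\nabla\theta^*(\partial f(y))$. This set is connected and contains $x$ as an isolated point. Therefore
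\begin{equation}\label{eq:fibre}
T^{-1}(\{T(x)\})=\{x\}\qquad\text{for all }x\in U .
\end{equation}
In particular $T$ is injective on $U$, and invariance of domain completes the proof.
\end{proof}

It follows from \eqref{eq:fibre} that $f$ is differentiable on $T(U)$, and that the inverse of $T$ is given there by
\begin{equation}\label{eq:S}
S:=\id+\nabla\theta^*\circ\nabla f .
\end{equation}

\section{Nondegeneracy at one point implies smoothness}

We now prove Theorem \ref{thm:smooth}, and assume its hypotheses throughout this section. Put $y_0=T(x_0)$, and let $\alpha\in(0,1)$ be a common H\"older exponent of $m$ and $n$.

By Theorem \ref{thm:main}, $T$ is bi-Lipschitz near $x_0$. Near $x_0-y_0$ the function $\theta$ is smooth with positive definite Hessian. Since $\nabla f=\nabla\theta\circ(S-\id)$, there is a small ball $\Omega$ around $y_0$ on which $\nabla f$ is Lipschitz and on which
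\[
a(y):=\nabla^2\theta^*(\nabla f(y)),\qquad \kappa(y):=n(y)/m(S(y))
\]
have the following properties: $a$ is Lipschitz and uniformly positive definite, and $\kappa$ is bounded. Moreover, $\nabla S=\Id+a\nabla^2f$ a.e.\ on $\Omega$. The map $\nabla f$ is differentiable at $y_0$, with
\[
\nabla^2f(y_0)=a(y_0)^{-1}\big(\nabla T(x_0)^{-1}-\Id\big).
\]
This matrix is invertible, so by convexity $\nabla^2f(y_0)\ge2\gamma\,\Id$ for some $\gamma>0$.

We call a ball $B_r(y)$ with closure in $\Omega$ \emph{$\eps$-flat} if there is a quadratic polynomial $Q$ with
\[
\nabla^2Q\ge\gamma\,\Id\qquad\text{and}\qquad|f-Q|\le\eps r^2\ \text{ on }B_r(y).
\]
Fix $\eps_*:=\gamma/2000$. If $B_r(y)$ is $\eps_*$-flat, then $f$ is not affine on any segment of length $r/8$ in this ball. Indeed, second differences along such a segment would give $\gamma(r/16)^2\le4\eps_*r^2$. As faces are convex, we conclude:
\begin{equation}\label{eq:small}
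\text{the face through any $z\in\bar B_{r/2}(y)$ is contained in $B_{r/8}(z)$.}
\end{equation}
Below, constants $C$ may depend on the data on $\Omega$, but not on $y$, $r$ or $\eps$.

The first lemma shows that on a flat ball $f$ almost solves the classical equation, although the martingale may still move mass there.

\begin{lemma}\label{lem:jacobian}
Let $B_r(y)$ be $\eps_*$-flat, and put $J(z):=\det(\Id+a(y)\nabla^2f(z))$. Then
\[
\int_{B_{r/4}(y)}|J(z)-\kappa(y)|\,dz\le Cr^{d+\alpha}.
\]
\end{lemma}

\begin{proof}
Write $a=a(y)$, $\kappa=\kappa(y)$ and $B_t=B_t(y)$.

\emph{Step 1: a constraint on the conjugate.} The set $O:=\{\xi:\emptyset\ne\partial f^*(\xi)\subseteq B_r\}$ is open, by upper semicontinuity of the subdifferential. It contains the compact set $\nabla f(\bar B_{r/2})$ by \eqref{eq:small}, and it is contained in $\nabla f(B_r)$. Let $G\subseteq O$ be a ball. By Lemma \ref{lem:prox}(a) and \eqref{eq:face}, almost surely
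\[
X\in\partial(f^*+\theta^*)(G)\iff P\in G\implies Y\in\partial f^*(G).
\]
The two sets appearing here lie in $S(B_r)$ and $B_r$, respectively. Hence
\[
|\partial(f^*+\theta^*)(G)|\le(\kappa+Cr^\alpha)\,|\partial f^*(G)| .
\]
The absolutely continuous part of the Monge--Amp\`ere measure of a convex function has as density the determinant of its Alexandrov Hessian \cite[Section 4]{McCann}. Moreover, $\nabla^2\theta^*\ge(1+Cr)^{-1}a$ on $O$. Shrinking $G$ to a point, we find that $H=\nabla^2f^*(\xi)$ satisfies $\det(H+a)\le\kappa'\det H$ for a.e.\ $\xi\in O$, where $\kappa':=\kappa+Cr^\alpha$. In other words, $\nabla^2f^*$ takes its values a.e.\ on $O$ in
\[
\mathcal K:=\{H>0:\ \det(\Id+aH^{-1})\le\kappa'\}.
\]
This set is closed. It is also convex and stable under addition of nonnegative matrices, because
\[
\log\det(\Id+aH^{-1})=\int_0^1\tr\big(a(H+ta)^{-1}\big)\,dt
\]
is a convex and decreasing function of $H$.

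\emph{Step 2: an upper bound on $J$.} Let $F(\xi):=\max_{z\in\bar B_r}\{\ip\xi z-f(z)\}$. This is a Lipschitz convex function which agrees with $f^*$ on $O$. Let $F_\delta$ be its mollification at scale $\delta$. The distributional Hessian of $F$ dominates its Alexandrov Hessian. Therefore $\nabla^2F_\delta(\xi)\in\mathcal K$ whenever $B_\delta(\xi)\subseteq O$.

The conjugates $f_\delta:=F_\delta^*$ converge to $f$ uniformly on $\bar B_r$, so their subgradients converge to $\nabla f$ uniformly on $\bar B_{r/2}$. For small $\delta$ it follows that $f_\delta$ is smooth on $B_{r/2}$, with $\nabla^2f_\delta=(\nabla^2F_\delta)^{-1}\circ\nabla f_\delta$. Thus $\det(\Id+a\nabla^2f_\delta)\le\kappa'$ there. We apply weak continuity of the Monge--Amp\`ere measure to the functions $f_\delta(z)+\frac12\ip{a^{-1}z}z$ and obtain
\begin{equation}\label{eq:Jup}
J\le\kappa+Cr^\alpha\qquad\text{a.e.\ on }B_{r/2}.
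\end{equation}

\emph{Step 3: mass balance.} Let $\Xi:=\nabla f(\bar B_{r/4})$, and let $E:=\partial f^*(\Xi)$ be the union of the faces meeting $\bar B_{r/4}$. By \eqref{eq:small}, $E$ is compact and $B_{r/4}\subseteq E\subseteq B_{r/2}$. Since $f$ is differentiable on $E$, the events $\{Y\in E\}$, $\{P\in\Xi\}$ and $\{T(X)\in E\}$ coincide a.s. Using \eqref{eq:fibre} we get
\[
\int_En\,dz=\nu(E)=\mu(S(E))=\int_Em(S)\det\nabla S\,dz .
\]
On $E$ we have $|\det\nabla S-J|\le Cr$, and $n$ and $m(S)$ oscillate by at most $Cr^\alpha$. It follows that $\int_EJ\,dz\ge(\kappa-Cr^\alpha)|E|$. Together with \eqref{eq:Jup} this yields $\int_E|J-\kappa|\,dz\le Cr^\alpha|E|$.
\end{proof}

We recall three standard facts about a concave, uniformly elliptic operator $\mathcal F$; see \cite[Chapters 6 and 9]{CC} and \cite[Theorem 9.1]{GT}. The constants depend only on $d$ and the ellipticity.
\begin{enumerate}[label=(E\arabic*)]
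\item For a constant $c$, the Dirichlet problem $\mathcal F(\nabla^2w)=c$ on a ball with continuous boundary data has a solution which is continuous up to the boundary and $C^2$ inside.
\item (Evans--Krylov) There is $\omega>0$ such that each solution on $B_1$ satisfies $\|w\|_{C^{2,\omega}(B_{1/2})}\le C\|w\|_{L^\infty(B_1)}$. The usual additional term $|\mathcal F(0)-c|$ is at most $C\|w\|_{L^\infty(B_1)}$, as one sees by touching $w$ with paraboloids.
\item (Alexandrov--Bakelman--Pucci) If $u,w\in W^{2,d}_{\rm loc}(B_r)\cap C(\bar B_r)$ agree on $\partial B_r$, then $|u-w|\le Cr\,\|\mathcal F(\nabla^2u)-\mathcal F(\nabla^2w)\|_{L^d(B_r)}$.
\end{enumerate}

\begin{lemma}\label{lem:improve}
There is $\tau\in(0,1/8]$ with the following property. If $B_r(y)$ is $\eps$-flat with polynomial $Q$ and $\eps\le\eps_*$, then there is a quadratic polynomial $Q'$ such that
\[
|f-Q'|\le\big(\tfrac12\eps+Cr^{\alpha/d}\big)(\tau r)^2\ \text{ on }B_{\tau r}(y),\qquad
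|\nabla^2Q'-\nabla^2Q|\le C(\eps+r^{\alpha/d}).
\]
\end{lemma}

\begin{proof}
With $a=a(y)$ and $\kappa=\kappa(y)$, define
\[
\mathcal F(H):=\inf\Big\{\tfrac1d\tr\big(b(a^{-1}+H)\big):\ \det b=\det a,\ \ N^{-1}\Id\le b\le N\,\Id\Big\}.
\]
This operator is concave and uniformly elliptic. The Hessian of $f$ is nonnegative and, thanks to Theorem \ref{thm:main}, bounded on $\Omega$. By the inequality of arithmetic and geometric means we can thus fix $N$, independently of $y$, so that $\mathcal F(\nabla^2f)=J^{1/d}$ a.e. As $1\le J\le C$, Lemma \ref{lem:jacobian} gives
\[
\|\mathcal F(\nabla^2f)-\kappa^{1/d}\|_{L^d(B_{r/4}(y))}\le Cr^{1+\alpha/d}.
\]
Let $w$ solve $\mathcal F(\nabla^2w)=\kappa^{1/d}$ on $B_{r/4}(y)$ with boundary values $f$. By (E3), $|f-w|\le Cr^{2+\alpha/d}$. Hence $|w-Q|\le\tilde\eps r^2$, where $\tilde\eps:=\eps+Cr^{\alpha/d}$.

Let $Q'$ be the second order Taylor polynomial of $w$ at $y$. We apply (E2), after rescaling, to $w-Q$ and the operator $\mathcal F(\cdot+\nabla^2Q)$. This gives
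\[
|\nabla^2Q'-\nabla^2Q|\le C\tilde\eps,\qquad |w-Q'|\le C\tilde\eps\,\tau^{2+\omega}r^2\ \text{ on }B_{\tau r}(y).
\]
It remains to fix $\tau$ with $C\tau^\omega\le1/2$ and to add the bound on $|f-w|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Let $Q_0$ be the second order Taylor polynomial of $f$ at $y_0$. Given $\eps_0>0$, for all sufficiently small $r_0$ and every $y\in B_{r_0}(y_0)$, the ball $B_{r_0}(y)$ is $\eps_0$-flat with polynomial $Q_0$.

Put $r_k:=\tau^kr_0$ and $\eps_{k+1}:=\frac12\eps_k+Cr_k^{\alpha/d}$. Then, for some $\beta\in(0,1)$,
\[
\eps_k+r_k^{\alpha/d}\le C(\eps_0+r_0^{\alpha/d})\,\tau^{\beta k}.
\]
Choose $\eps_0$ and $r_0$ so small that all $\eps_k\le\eps_*$ and $C\sum_k(\eps_k+r_k^{\alpha/d})\le\gamma$, with $C$ from Lemma \ref{lem:improve}. Since $\nabla^2Q_0\ge2\gamma\,\Id$, that lemma shows by induction that $B_{r_k}(y)$ is $\eps_k$-flat for all $k$ and all $y\in B_{r_0}(y_0)$.

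Thus $f$ is approximated by quadratic polynomials to order $r^{2+\beta}$, uniformly at all points of $B_{r_0}(y_0)$. Hence $f\in C^{2,\beta}$ and $\nabla^2f\ge\gamma\,\Id$ on $W:=B_{r_0/2}(y_0)$. In view of \eqref{eq:S}, this gives (i) with $V:=S(W)$.

Every face meeting $W$ is now a single point. For any optimal coupling, $Y$ and $T(X)$ lie in a common face, so $Y=T(X)$ as soon as one of the two belongs to $W$. In particular $T(\mu)=\nu$ on $W$, and (ii) follows by a change of variables. Consequently $f$ is a $C^2$ solution on $W$ of the elliptic equation
\[
\det\big(\Id+\nabla^2\theta^*(\nabla f(y))\,\nabla^2f(y)\big)=\frac{n(y)}{m\big(y+\nabla\theta^*(\nabla f(y))\big)} .
\]
If $m$ and $n$ are smooth, then so is $f$ by \cite[Lemma 17.16]{GT}. This proves (iii).
\end{proof}

\section{On the reverse problem}

\begin{proof}[Proof of Corollary \ref{cor:reverse}]
Since $\nu$ is absolutely continuous, \eqref{eq:S} defines $S$ at $\nu$-a.e.\ point, and \eqref{eq:face} reads
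\[
S(Y)=Y+X-T(X).
\]
Hence $\E[S(Y)|X]=X$, so that $\mu\le_cS(\nu)$. Moreover, $\E\,\theta(S(Y)-Y)=V_\theta(\mu,\nu)$.

Conversely, let $\mu\le_c\nu'$, and let $(X',Y')$ be a coupling of $\nu'$ and $\nu$ with finite cost. By Strassen's theorem and gluing we may assume that $\E[X'|X]=X$. Jensen's inequality gives
\[
\E\,\theta(X'-Y')\ge\E\,\theta\big(X-\E[Y'|X]\big)\ge V_\theta(\mu,\nu).
\]
If equality holds throughout, then $(X,Y')$ is optimal and, by strict convexity, $X'-Y'=X-T(X)$. Lemma \ref{lem:opt} then yields $X'=S(Y')$. So $S(\nu)$ is the only optimizer of \eqref{eq:reverse}, and $S$ is the optimal map. By \eqref{eq:fibre}, it coincides with $T^{-1}$ on $T(U)$.
\end{proof}

\section{Sharpness of the regularity theorem}\label{sec:examples}

The following examples work for every $p$. The first shows that nothing better than Lipschitz continuity holds in general.

\begin{example}
Let $\mu$ be uniform on $[0,1]$, let $\psi(x):=\frac12(x-\frac13)^2$, and put $\nu:=(\id-\psi)(\mu)$. The density of $\nu$ is positive and analytic on its supporting interval. We claim that on $[0,1]$
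\[
T(x)=x-\psi\big(\max\{x,\tfrac12\}\big).
\]
Indeed, $\int_0^t(\psi(x)-\psi(\frac12))\,dx$ is nonnegative for $t\le\frac12$ and vanishes at $t=\frac12$. So the images of $\mu|_{[0,1/2]}$ under $T$ and under $\id-\psi$ are in convex order. Couple them by a martingale, and put $Y=T(X)$ on $\{X>\frac12\}$. Then $X-T(X)$ is a nondecreasing function of $Y$, and Lemma \ref{lem:opt} gives optimality. The derivative of $T$ jumps from $1$ to $5/6$ at $x=\frac12$.
\end{example}

The second example shows that the estimate has to be local, and that some decay of $\nu$ is needed.

\begin{example}
Let $\mu$ and $\nu$ be uniform on planar sets $\{|x_1|<b(x_2)\}$ and $\{|y_1|<c(y_2)\}$, and let $t$ be the increasing map between their second marginals. Suppose that $t$ is $1$-Lipschitz and $b\le c\circ t$. Then there is a coupling with $Y_2=t(X_2)$ and $\E[Y_1|X]=X_1$. It satisfies \eqref{eq:face} with a function $f$ depending only on $y_2$. Hence $T(x)=(x_1,t(x_2))$.

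If $\mu$ is uniform on $\{|x_1|+|x_2|<1\}$ and $\nu$ is uniform on $(-1,1)\times(-\frac12,\frac12)$, then $t'(x_2)=1-|x_2|$. So $T^{-1}$ is not Lipschitz up to the boundary, although both supports are convex.

Now let $\mu$ be uniform on $(-1,1)^2$, and let $\nu$ be uniform on $\{|y_2|<\frac12,\ |y_1|<|y_2|^{-\eps}\}$ with $0<\eps<1/(p+1)$. Then $\nu\in\mathcal P_p(\R^2)$ has a bounded density and $t$ is $1$-Lipschitz, but $t'(0)=0$. So $T^{-1}$ is not locally Lipschitz.
\end{example}

Our results leave open the finer regularity of $T$ on the set where $\Id-\nabla T$ is singular but nonzero, and the regularity of the free boundary of the region described in Theorem \ref{thm:smooth}.

\end{document}
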